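\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\F}{{\rm F}}
\newcommand{\A}{{\rm A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}

\title{The Capacity of the Jigsaw Channel: Recovering a Message from Torn Pieces of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message is written on a sheet, the sheet is torn, and a decoder receives some of the pieces, unordered and with noisy symbols. Unlike the fragments of a string, the pieces have shapes that fit together. Ravi, Vahid and Shomorony asked for the capacity of this channel and whether the shapes can increase it. We determine the capacity, with a strong converse, in every dimension, for every discrete memoryless noise, and for every tearing process that satisfies a locality condition. It is the value of a max--min problem. The decoder chooses which pieces to keep, nature divides them into groups, each group is charged for an address, and the information shared across the tears between groups is refunded. Smooth tears turn out to be worthless, while rough tears raise the capacity even when they are too ambiguous for the puzzle to be assembled. We give closed forms for several kinds of tearing. For periodic tearings of short range, we achieve the capacity with polynomial-time encoding and decoding. An example shows that, without locality, random coding can fail completely on a channel of positive capacity.
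\end{abstract}

\section{Introduction}

Suppose that a message is printed on a sheet of $n$ cells and that the sheet is then torn up. Some pieces go missing, the symbols on the others are smudged, and what remains reaches a decoder in no particular order. A person mending a torn letter uses two kinds of evidence, the writing and the way the edges fit. How many bits can the sheet hold if the decoder uses both? How much are the edges worth, and how should the two kinds of evidence be combined?

When the sheet is a one-dimensional strip and the edges carry no information, this is the torn-paper channel of Shomorony and Vahid~\cite{SV}. Ravi, Vahid and Shomorony~\cite{RVS} showed that its noiseless capacity has the form $\F-\A$, a coverage fraction minus an alignment cost of $\log n$ bits for each useful fragment. They conjectured the corresponding formula for binary symmetric noise, and Liu and Raviv~\cite{LR} have recently proved it. If $C_W$ is the capacity of the noise channel and $S$ runs over the fragments, the result is
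\begin{align}\label{eq:oned}
C=\lim_{n\to\infty}\frac1n E\Big[\sum_S\big(C_W|S|-\log n\big)^+\Big].
\end{align}
Write $\alpha$ for the limit of $\log n$ divided by the mean fragment size. Then \eqref{eq:oned} equals $(C_W-\alpha)^+$ for fragments of equal length, and $C_We^{-\alpha/C_W}$ for geometric lengths.

The other problem left open in \cite[Section IV]{RVS} concerns a two-dimensional codeword torn into arbitrary shapes, as happens when an object bearing a forensic mark is broken. That paper asks for the capacity, and asks whether matching shapes can increase it. We call this the \emph{jigsaw channel}. The one-dimensional arguments do not reach it. The cut positions of a strip have entropy $o(n)$, so they can be disclosed to the decoder at no cost. The tears of a rough jigsaw have entropy of order $n$, and disclosing them solves the puzzle.

Our first main result, Theorem~\ref{thm:main}, gives the capacity of the jigsaw channel in any dimension. The shapes are arbitrary, pieces may be lost, and both the symbols and the edges may be noisy. The tearing need not be stationary. It only has to satisfy a locality condition, which holds for finite-range dependence and for Gibbs distributions, and which allows any global structure of entropy $o(n)$.

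The formula is easiest to read when the two sides of a tear share $\tau$ bits of information per unit of area. It then becomes
\begin{align}\label{eq:introphi}
C=\lim_{n\to\infty}\frac1n\,\max_{U}\,\min_{\cP}\big\{C_W\F(U)-|\cP|\log n+\tau\cut(\cP)\big\}.
\end{align}
Here $U$ is a set of pieces, $\F(U)$ is the number of cells it covers, $\cP$ is a partition of $U$ into groups, and $\cut(\cP)$ is the area of the tears between different groups. The capacity is therefore still coverage minus alignment cost, but the cost is no longer a sum over pieces. For $\tau=0$ we get back \eqref{eq:oned}, so smooth shapes do not help in any dimension. For a $d$-dimensional puzzle of cubic tiles whose matching faces share $s\log n$ bits, we get
\begin{align}\label{eq:introtile}
C=\big(C_W-\alpha(1-ds)^+\big)^+ .
\end{align}

In the plane, a blank puzzle with noiseless edges has a unique solution when $s>1/2$ and many solutions when $s<1/2$ \cite{BFM,NPS,Mar}. By \eqref{eq:introtile}, the edges are useful below that threshold too. In particular, suppose that $s<1/2$ and $\alpha(1-2s)<C_W<\alpha$. Then the symbols alone support no positive rate and the edges alone do not determine the assembly, yet the capacity is positive.

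Our second main result, Theorem~\ref{thm:poly}, shows how to use the edges efficiently. For periodic tearings of short range, including the tiles above, every rate below capacity is achieved with polynomial-time encoding and decoding. The decoder never assembles the whole sheet. It scores small candidate patches by their edges and symbols together.

We do not settle tearings that are not local. Proposition~\ref{prop:nonlocal} shows that they behave differently. Random i.i.d.\ codes, which are optimal for every local tearing, can then have rate zero while the capacity is positive.

\noindent\textbf{Related Work:}
Capacity results for unordered fragments cover the torn-paper channel \cite{SV,RVS,LR} and the shuffling channels of DNA storage \cite{SH,WM}. Capacity-achieving constructions for the noiseless strip are given in \cite{LRcodes,XW}. Adversarial breaks of a string are studied in \cite{BMYY,WSR}. The multidimensional forensic codes of \cite{LRsingle,SZG} are decoded from a single large fragment, so the matching of shapes does not arise there.

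Random jigsaw puzzles without a message were introduced by Mossel and Ross~\cite{MR}. For $K$ square tiles, the number of edge types needed for unique assembly is of order $\sqrt K$ \cite{BBN,Mar}, after earlier bounds in \cite{BFM,NPS}. Our efficient decoder combines the search over small windows of \cite{BFM} with code concatenation~\cite{Forney}.

Several other ingredients have precedents. Minimization over partitions appears in the secret-key capacity of Csisz\'ar and Narayan~\cite{CN}. The inner problem in \eqref{eq:introphi} is the optimal cooperation problem of the Potts model with many states~\cite{AIPS}. Our alignment cost has the form of an expectation threshold in the sense of Kahn and Kalai~\cite{KK}. The random-coding decoder is a weighted version of the covering decoder of \cite{RVS}, and Lemma~\ref{lem:upper} is a weighted version of the histogram counting in \cite{SH,RVS}. The converse discloses a small random part of the codeword, in the spirit of the pinning lemma~\cite{Mon}.

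\section{The Torn-Paper Channel with Pieces of Arbitrary Shape}

We first define the channel and state its capacity. We then prove achievability by random coding. For the converse, we express the output entropy, with and without knowledge of the codeword, through a single optimization over partitions.

\subsection{Problem Setting}

The sheet is a rectangle $\Omega=[m_1]\times\dots\times[m_d]$ with $n$ cells. The encoder maps a uniformly distributed message to a codeword $X\in\Sigma^\Omega$. The dimension $d$ is fixed, and so is a discrete memoryless channel $W$ from $\Sigma$ to $\Sigma'$, with finite alphabets and capacity $C_W$. Everything else may depend on $n$.

A \emph{piece} is a pair $(S,z)$. Its \emph{support} $S\subseteq\Omega$ is any nonempty set of cells. Its \emph{outline} $z$ is a string of $O(|S|\log n)$ bits. The outline records whatever else can be measured on the piece, such as a noisy scan of its edge at a resolution finer than a cell, and it may be empty. A \emph{tearing} $T$ is a set of pieces with disjoint supports. Lost pieces are simply left out of $T$. We write $K=|T|$, and $\F(U)$ for the number of cells covered by a set $U$ of pieces.

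The channel draws $T$ independently of the message and passes the symbol in each covered cell through $W$. This turns each piece into a \emph{fragment} $(S,z,y)$, where $y$ lists the noisy symbols on $S$. The output $\Y$ is the multiset of fragments, each known only up to translation. Let $P_e^*(n,R)$ be the least average error probability of a code with $\lceil 2^{nR}\rceil$ messages. The capacity is the supremum of the rates $R\ge0$ with $P_e^*(n,R)\to0$.

\begin{defn}\label{def:local}
The tearing is \emph{local} if $E[K]=O(n/\log n)$ and there are disjoint translates $\Delta_1,\dots,\Delta_M\subseteq\Omega$ of a rectangle $\Delta$, called \emph{blocks}, and a discrete random variable $G$ with the following properties. Let $T_j$ be the set of pieces inside $\Delta_j$, written in the coordinates of $\Delta$, and let $T_0$ be the set of all other pieces.
\begin{enumerate}
\item[(i)] The block size $v=|\Delta|$ satisfies $v\to\infty$ and $v=n^{o(1)}$.
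\item[(ii)] $H(G,T_0)=o(n)$ and $E[\F(T_0)]=o(n)$.
\item[(iii)] $T_1,\dots,T_M$ are independent given $G$.
\end{enumerate}
\end{defn}

The pair $(G,T)$ is independent of the message and the noise, and neither terminal observes $G$. The bound on $E[K]$ is the scaling of \cite{SV,RVS}. The next lemma, proved in Appendix~\ref{app:local}, shows that the other requirements are mild. Call a tearing \emph{$D$-dependent} if the sets of pieces contained in any regions at mutual distances greater than $D$ are independent.

\begin{lemma}\label{lem:local}
Suppose that $E[K]=O(n/\log n)$ and that, for some positive integer $D=n^{o(1)}$, the pieces of diameter greater than $D$ cover $O(n/\log^2n)$ cells in expectation. Then there are blocks satisfying (i), at mutual distances greater than $D$, with $E[\F(T_0)]=O(n/\log^2 n)$ and $H(T_0)=o(n)$. In particular, $T$ is local if it is $D$-dependent given some $G$ with $H(G)=o(n)$.
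\end{lemma}

With $G=T_0$, the same blocks show that a Gibbs distribution on such pieces, with interactions of range $D$, is local whether or not it mixes.

\noindent\textbf{Notation:} Logarithms are to base $2$, $u^+=\max(u,0)$ and $\log^+u=(\log u)^+$. Distances are in the maximum norm. We write $\cP\vdash U$ if $\cP$ is a partition of $U$ into nonempty sets, which we call \emph{groups}. The empty set has one partition, with no groups. We write $o_P(n)$ for a random variable whose ratio to $n$ tends to zero in probability.

\subsection{Capacity of the Jigsaw Channel}

To read a block, the decoder must pick its pieces out of the output. The obstacle is that a plausible patch can be forged from groups of pieces that come from different blocks. For a set $B$ of pieces in $\Delta$, let
\[
\rho_j(B)=\Pr(B\subseteq T_j\mid G),\qquad \Lambda(B)=\sum_{j=1}^M\rho_j(B).
\]
Thus $\Lambda(B)$ is the expected number of blocks that contain $B$. The expected number of ways to forge a patch $U$ from the groups of a partition $\cP$ is at most $\prod_{B\in\cP}\Lambda(B)$. We compare this with the probability that the patch is really there.

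\begin{defn}\label{def:cost}
The \emph{alignment cost} of a set $U$ of pieces with $\rho_j(U)>0$ is
\begin{align}\label{eq:cost}
\A_j(U)=\max_{\cP\vdash U}\ \log\frac{\prod_{B\in\cP}\Lambda(B)}{\rho_j(U)} .
\end{align}
The \emph{value} of block $j$ and the value of the tearing are
\begin{align}\label{eq:psi}
\psi_j=\max_{U\subseteq T_j}\big\{C_W\F(U)-\A_j(U)\big\},\qquad \Psi=\sum_{j=1}^M\psi_j .
\end{align}
\end{defn}

We have $\A_j(\emptyset)=0$, and $\A_j(U)\ge0$ because $\cP=\{U\}$ is allowed. Hence $0\le\psi_j\le C_Wv$. If all $\rho_j$ equal the same function $\rho$, then
\[
\A_j(U)=\max_{\cP\vdash U}\Big\{|\cP|\log M-\log\frac{\rho(U)}{\prod_{B\in\cP}\rho(B)}\Big\}.
\]
Each group pays for an address, and the information that the groups share is refunded. Our main result says that $\Psi$ is the number of bits that survive the tearing.

\begin{theorem}\label{thm:main}
For every local tearing, every $R>0$ and every $\epsilon>0$,
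\begin{align}\label{eq:main}
\Pr\big(\Psi\le n(R-\epsilon)\big)-o(1)\ \le\ P_e^*(n,R)\ \le\ \Pr\big(\Psi\le n(R+\epsilon)\big)+o(1).
\end{align}
In particular, if $\Psi/n$ converges in probability to a constant, that constant is the capacity, and $P_e^*(n,R)\to1$ at every larger rate.
\end{theorem}

Given $G$, the variance of $\Psi$ is at most $M(C_Wv)^2=o(n^2)$, so
\begin{align}\label{eq:conc}
\Psi=E[\Psi\mid G]+o_P(n).
\end{align}
When $G$ is constant, the capacity is therefore $\liminf E[\Psi]/n$. The theorem also holds if the fragments can be rotated or reflected by lattice symmetries. The converse is unaffected, and the decoder of Section~\ref{sec:ach} has only a constant factor more hypotheses per fragment.

The blocks disappear from the formula in the following \emph{crack model}. The supports form a random family $\Gamma$ of disjoint connected subsets of $\Omega$, with an arbitrary law. A \emph{bond} is a pair of adjacent cells of $\Z^d$. Let $\partial S$ be the number of bonds with exactly one cell in $S$, and let $\partial\Gamma=\sum_{S\in\Gamma}\partial S$. Independently of $\Gamma$ and of the other bonds, each bond carries $t$ i.i.d.\ copies of a pair $(\xi,\xi')$ with a fixed finite distribution. The $t$ values of $\xi$ are the \emph{mark} on its lower side, and those of $\xi'$ are the mark on its upper side. The outline of a piece lists the marks on the inner sides of its boundary bonds. The two sides of a bond share $\tau=t\,I(\xi;\xi')$ bits. For $\cP\vdash U\subseteq\Gamma$, let $\cut(\cP)$ be the number of bonds that join two different groups.

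\begin{cor}\label{cor:crack}
In the crack model, assume the first sentence of Lemma~\ref{lem:local}. Assume also that $E[\partial\Gamma]=o(n)$, $t=O(\log n)$ and $tE[\partial\Gamma]=O(n)$. Then the tearing is local, and Theorem~\ref{thm:main} holds with $\Psi$ replaced by
\begin{align}\label{eq:phi}
\Phi(\Gamma)=\max_{U\subseteq\Gamma}\ \min_{\cP\vdash U}\big\{C_W\F(U)-|\cP|\log n+\tau\cut(\cP)\big\}.
\end{align}
\end{cor}

The proof is in Appendix~\ref{app:crack}. For $t=0$ we have $\Phi=\sum_{S\in\Gamma}(C_W|S|-\log n)^+$. So \eqref{eq:oned} remains valid for every $W$, in every dimension, for connected pieces of total perimeter $o(n)$. For strips with noiseless or binary symmetric $W$, this case is due to \cite{RVS,LR}.

Table~\ref{tab:cap} lists the capacities of three families in which the edges do matter. They are derived in Appendix~\ref{app:table}. We assume $C_W>0$ and $0<\alpha<\infty$.

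\emph{Tiles.} In the crack model, the sheet $[m]^d$ is divided into cubes of side $\ell$, with $(\log n)/\ell^d\to\alpha$ and $\tau\ell^{d-1}/\log n\to s$. Each cube is lost independently with probability $\delta$. Let ${\sf c}\in[1,\infty]$ be the size of the cluster of a surviving site when the sites of $\Z^d$ survive independently with probability $1-\delta$. The capacity is $\lim E[\Phi]/n$, which exists for all parameter values. For $\delta<1$, it is positive exactly when $C_W>\alpha(1-ds)$.

\emph{Geometric strip.} This is the crack model with $d=1$, geometric lengths of mean $\ell_n$, no losses, $(\log n)/\ell_n\to\alpha$ and $\tau/\log n\to s$. Put $\mu=\alpha/C_W$ and $\theta=1-s$, and let
\begin{align}\label{eq:erlang}
\mathcal W(x)=\sum_{0\le k\le x/\theta}\frac{\big(-\mu(x-k\theta)\big)^k}{k!}\,e^{\mu(x-k\theta)} .
\end{align}
This is the function in Erlang's waiting-time formula for a queue with constant service times.

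\emph{Ragged shredder.} Here there are no outlines, and the shapes are visible only at the resolution of the cells. The sheet $[m]^2$ is cut into bands of $h$ rows. In each row, the $i$th blade cuts after column $i\omega+u$, where the offsets $u$ are independent and uniform on $\{0,\dots,k-1\}$. A piece is the part of a band between two successive blades. The integers $k\le\omega$ are fixed, and $(\log n)/(\omega h)\to\alpha$. For tiles and for the shredder, incomplete pieces at the border are lost.

\begin{table}[ht]
\centering
\caption{Capacities of some jigsaw channels}\label{tab:cap}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
Tearing & Regime & Capacity\\ \hline
Tiles & $\delta=0$ & $\big(C_W-\alpha(1-ds)^+\big)^+$\\
Tiles & $ds\le1$, $C_W\ge\alpha$ & $(1-\delta)\big(C_W-\alpha+(1-\delta)\alpha ds\big)$\\
Tiles & $s\ge1$ & $(1-\delta)\,E\big[(C_W-\alpha/{\sf c})^+\big]$\\
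Geometric strip & $s\le1/2$ & $C_W/(e^{\mu}-\mu se^{\mu s})$\\
Geometric strip & $s<1$ & $C_W/\mathcal W(1)$\\
Ragged shredder & all & $\big(C_W-(\alpha-\omega^{-1}\log k)^+\big)^+$
\end{tabular}
\end{table}

The last row answers the question of \cite{RVS} in its literal form. The shapes of pieces of a two-dimensional array can by themselves reduce the alignment cost, and can remove it entirely.

The achievability proof below uses i.i.d.\ codewords. The next result, proved in Appendix~\ref{app:nonlocal}, shows that this cannot work for all tearings.

\begin{prop}\label{prop:nonlocal}
Let $W$ be binary and noiseless. Along a sequence of values of $n$, there is a tearing into pieces of length $\Theta(\log n)$ for which the rate $1/5$ is achievable without error, while $I(X;\Y)=o(n)$ for a uniformly distributed $X$.
\end{prop}

\subsection{Achievability via Random Coding}\label{sec:ach}

We begin with some facts that the converse also uses. Let $V_j$ be the set of fragments produced by $T_j$, in the coordinates of $\Delta$. The \emph{heap} $\V$ is the multiset union of $V_1,\dots,V_M$. It tells where each fragment lies within its block, but not which block that is. The output $\Y$ is a function of $\V$ and the fragments of $T_0$.

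Let $P$ be a capacity-achieving input distribution for $W$, and $Q$ its output distribution. Then the divergence of $W(\cdot|a)$ from $Q$ is at most $C_W$ for every $a\in\Sigma$. We use the same letters for product distributions. For a set $B$ of fragments, $B^\circ$ denotes the underlying set of pieces and $y_B$ its symbols. With $x_j$ the restriction of a codeword $x$ to $\Delta_j$, put
\[
\imath_j(B;x)=\log\frac{W(y_B|x_j)}{Q(y_B)},
\]
where the likelihood involves only the cells covered by $B$.

Assume $v\ge2$. A set of $k\le v$ elements has at most $v^k$ partitions. Since $|T_j|\le v$,
\begin{align}\label{eq:mass}
\sum_{U}v^{-|U|}\rho_j(U)=E\big[(1+1/v)^{|T_j|}\,\big|\,G\big]\le e,
\end{align}
and the nonempty sets contribute less than $2$ to this sum.

By locality, $M=o(n)$ and $E[K]\log v=o(n)$. Apply Markov's inequality to $K$, $E[K|G]$, $\F(T_0)$ and the self-information of $(G,T_0)$. We obtain $\gamma_n=o(n)$ and a set $\mathcal G$ of at most $2^{\gamma_n}$ values such that the event
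\[
\mathcal E=\big\{(G,T_0)\in\mathcal G,\ \ \F(T_0)\le\gamma_n,\ \ K\log v\le\gamma_n,\ \ E[K|G]\log v\le\gamma_n\big\}
\]
has probability $1-o(1)$.

Now draw all symbols of all codewords independently from $P$. The decoder declares an error if $K\log v>\gamma_n$. Otherwise it considers every \emph{hypothesis}. A hypothesis consists of a value of $G$ that occurs in $\mathcal G$ and, for each received fragment, either a position inside $\Delta$ or a decision to discard it. There are at most $2^{\gamma_n}(v+1)^K\le2^{3\gamma_n}$ hypotheses. Each one specifies the functions $\rho_j$ and $\A_j$, and a multiset $\V'$ of fragments in $\Delta$.

For $U$ with $\rho_j(U)>0$, set $w_j(U)=v^{-2|U|}2^{-\A_j(U)}$. Let $N(U)$ be the number of ways to choose, for each piece $p\in U$, a fragment $f\in\V'$ with $f^\circ=p$. Define
\[
Z_j(x)=\sum_Uw_j(U)\prod_{p\in U}\ \sum_{f\in\V':\,f^\circ=p}2^{\imath_j(f;x)},\qquad
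\bar Z_j=\sum_Uw_j(U)N(U).
\]
The empty set contributes $1$ to both sums. The score of $x$ is $Z(x)=\prod_jZ_j(x)/\bar Z_j$. The decoder looks for a unique codeword whose score is at least $2^{n(R+\epsilon/2)}$ under some hypothesis.

A codeword that was not sent is independent of $\Y$. The pieces of each $U$ are disjoint, and so are the blocks, so its score has mean exactly $1$ under every hypothesis. By Markov's inequality and the union bound, some such codeword passes with probability at most $2^{nR}\,2^{3\gamma_n}\,2^{-n(R+\epsilon/2)}\to0$.

For the transmitted codeword $X$, use the true hypothesis, for which $\V'=\V$. It is available on $\mathcal E$. Group the chosen fragments by their block of origin. The independence of the blocks gives
\[
E[N(U)\mid G]\le\sum_{\cP\vdash U}\prod_{B\in\cP}\Lambda(B)\le v^{|U|}\,2^{\A_j(U)}\rho_j(U).
\]
Hence $E[\bar Z_j]\le e$ by \eqref{eq:mass}. Since $\bar Z_j\ge1$ and $M=o(n)$, it follows that $\sum_j\log\bar Z_j=o_P(n)$.

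Let $U_j\subseteq V_j$ be the fragments of a maximizer in \eqref{eq:psi}, chosen as a function of $(G,T)$. Keeping one term of each $Z_j(X)$, we get
\[
\log Z(X)\ge\sum_j\big(\imath_j(U_j;X)-\A_j(U_j^\circ)\big)-2K\log v-o_P(n).
\]
Given $(G,T)$, the sum $\sum_j\imath_j(U_j;X)$ consists of $\sum_j\F(U_j^\circ)\le n$ i.i.d.\ bounded terms of mean $C_W$. Therefore $\log Z(X)\ge\Psi-o_P(n)$. The error probability averaged over codebooks is thus at most $\Pr(\Psi\le n(R+\epsilon))+o(1)$. This proves the upper bound in \eqref{eq:main}.

\subsection{Converse}\label{sec:conv}

The main step is a bound that holds at every $n$ and for every input distribution. In its statement and proof, all probabilities and information measures are conditional on a fixed value of $G$.

\begin{prop}\label{prop:mi}
If $T_1,\dots,T_M$ are independent and $v\ge2$, then for every random codeword $X$,
\[
I(X;\V)\le E[\Psi]+O\Big(E[K]\log v+M+\sqrt{nE[K]}\Big),
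\]
where the implied constant depends only on $W$.
\end{prop}

Consider nonempty sets $B$ of fragments in $\Delta$ with disjoint supports. For a nonnegative function $\lambda$ of such sets, define
\begin{align}\label{eq:c}
c_\lambda(V)=\min_{\cP\vdash V}\ \sum_{B\in\cP}\log^+\frac1{\lambda(B)} .
\end{align}
Think of $\lambda(B)$ as the expected number of copies of $B$ in the heap. A group that is expected anyway costs nothing to describe, and a rare group costs $\log(1/\lambda(B))$ bits. For a codeword $x$ and a set $J\subseteq[M]$, put
\begin{gather*}
\rho_j^x(B)=\Pr(B\subseteq V_j\mid X=x)=\rho_j(B^\circ)W(y_B|x_j),\\
\Lambda_J^x(B)=\sum_{j\in J}\rho_j^x(B),\qquad \Lambda^x=\Lambda^x_{[M]},\qquad \Lambda^Q(B)=\Lambda(B^\circ)Q(y_B).
\end{gather*}
Summing over the symbols and using \eqref{eq:mass}, we have
\begin{align}\label{eq:mass2}
\sum_Bv^{-|B|}\Lambda^x(B)\le2M,\qquad\sum_Bv^{-|B|}\Lambda^Q(B)\le2M .
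\end{align}

We need three lemmas, which are proved in Appendix~\ref{app:lemmas}. The first two show that \eqref{eq:c} measures the entropy of a heap.

\begin{lemma}\label{lem:lower}
For every $x$,
$H(\V\mid X=x)\ge\sum_jE[c_{\Lambda^x}(V_j)\mid X=x]-E[K]\log v$.
\end{lemma}

\begin{lemma}\label{lem:upper}
If $\sum_Bv^{-|B|}\lambda(B)\le4M$, there is a probability distribution $\nu_\lambda$ on multisets of fragments such that, for every outcome,
\[
\log\frac1{\nu_\lambda(\V)}\le\sum_jc_\lambda(V_j)+K\log(2v)+4M .
\]
\end{lemma}

Let $J$ contain each block independently with probability $1/v$, independently of everything else. For a group $B\subseteq V_j$, put $\kappa_j(B)=\Lambda^x(B)/\Lambda^x_{J\cup\{j\}}(B)\ge1$. Define
\[
L_j=\max_{\cP\vdash V_j}\sum_{B\in\cP}\log\big(2\kappa_j(B)\big),\qquad
L_j'=\max_{U\subseteq T_j}\ \max_{\cP\vdash U}\ \log\frac{\prod_{B\in\cP}\rho_j(B)}{\rho_j(U)} .
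\]
The third lemma says that both are negligible. So the sampled blocks, together with the true one, account for the frequency of every observed group. Also, a union of observed groups is not much less likely than independence would predict.

\begin{lemma}\label{lem:loss}
For every $x$, $\ \sum_jE[L_j+L_j'\mid X=x]\le5E[K]\log v+6M$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mi}]
Let $X_J$ be the restriction of $X$ to the blocks in $J$. Then $H(X_J|J)\le M\log|\Sigma|$. The function $\lambda=\Lambda^Q+\Lambda^X_J$ depends only on $(J,X_J)$, and by \eqref{eq:mass2} it satisfies the hypothesis of Lemma~\ref{lem:upper}. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\begin{align}
I(X;\V)&\le H(X_J|J)+H(\V|J,X_J)-H(\V|X)\nonumber\\
&\le\sum_jE\big[c_\lambda(V_j)-c_{\Lambda^X}(V_j)\big]+O(E[K]\log v+M).\label{eq:diff}
\end{align}
We bound the difference for each outcome, with $X=x$.

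Let $\cP$ attain $c_{\Lambda^x}(V_j)$. Every $B\in\cP$ satisfies
\[
\Lambda^x(B)\le2\kappa_j(B)\max\{\Lambda_J^x(B),\rho_j^x(B)\}.
\]
Call $B$ \emph{anchored} if $\rho_j^x(B)>\Lambda_J^x(B)$. Let $U'$ be the union of the anchored groups, and let $\cP_0$ consist of the other groups. Since $\lambda\ge\Lambda^x_J$,
\begin{align}
c_{\Lambda^x}(V_j)&\ge\sum_{B\in\cP_0}\log^+\frac1{\lambda(B)}+\sum_{B\in\cP\setminus\cP_0}\log\frac1{\rho_j^x(B)}-L_j\nonumber\\
&\ge\sum_{B\in\cP_0}\log^+\frac1{\lambda(B)}+\log\frac1{\rho_j^x(U')}-L_j-L_j' .\label{eq:low}
\end{align}
The second step uses the definition of $L_j'$ and the fact that $W(y_B|x_j)$ is multiplicative over disjoint groups.

Next we build a partition of $V_j$ that is cheap for $\lambda$. Keep the groups in $\cP_0$. From $U'$, repeatedly remove a nonempty subset $B$ with $\Lambda^Q(B)\ge1$ and make it a group. These groups cost nothing, because $\lambda\ge\Lambda^Q$. Let $U$ be what remains when no such subset is left, and partition it by a maximizer in the definition of $\A_j(U^\circ)$. Every group $B$ of that partition has $\Lambda^Q(B)<1$, so it costs at most $\log(1/\Lambda^Q(B))$. Therefore
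\begin{align}\label{eq:up}
c_\lambda(V_j)\le\sum_{B\in\cP_0}\log^+\frac1{\lambda(B)}+\log\frac1{Q(y_U)\rho_j(U^\circ)}-\A_j(U^\circ).
\end{align}

Since $U\subseteq U'$, we have $\rho_j^x(U')\le\rho_j^x(U)=\rho_j(U^\circ)W(y_U|x_j)$. Subtracting \eqref{eq:low} from \eqref{eq:up} gives
\begin{align*}
c_\lambda(V_j)-c_{\Lambda^x}(V_j)&\le\imath_j(U;x)-\A_j(U^\circ)+L_j+L_j'\\
&\le\psi_j+\sum_{f\in V_j}\big(\imath_j(f;x)-C_W|S_f|\big)^++L_j+L_j',
\end{align*}
where $S_f$ is the support of $f$. Given $x$ and $T$, the variable $\imath_j(f;x)$ is a sum of $|S_f|$ independent bounded terms, each with mean at most $C_W$. The positive part above therefore has mean $O(\sqrt{|S_f|})$. By the Cauchy--Schwarz inequality, the sum of $\sqrt{|S_f|}$ over all fragments is at most $\sqrt{nK}$. The proposition follows from \eqref{eq:diff}, Lemma~\ref{lem:loss} and Jensen's inequality.
\end{proof}

We now prove the lower bound in \eqref{eq:main}. Suppose that it fails. Then for some $\eta>0$ and infinitely many $n$, there is a code of rate $R$ for which, with probability at least $\eta$, decoding is correct and $\Psi\le n(R-\epsilon)$.

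Given $\V$, list every message that the decoder returns for some completion of $\V$ of the following kind. The added set $T_0$ occurs in $\mathcal G$, covers at most $\gamma_n$ cells, and carries arbitrary symbols. The list has $2^{o(n)}$ entries, and on $\mathcal E$ it contains the actual decision. By \eqref{eq:conc}, for large $n$ there is a value $g$ with
\begin{align}\label{eq:g}
E[\Psi\mid G=g]\le n(R-\epsilon/2),\qquad E[K\mid G=g]\log v\le\gamma_n,
\end{align}
such that the list contains the message with conditional probability at least $\eta/2$. Condition on $G=g$. At least a fraction $\eta/4$ of the messages are listed with probability at least $\eta/4$ when they are sent. Call them \emph{good}.

We use the blowing-up lemma in the form proved by Marton~\cite{Marton}. Suppose that a set has probability at least $p$ under a product measure on $M$ coordinates, and that $r\ge r_0=\sqrt{(M/2)\ln(1/p)}$. Then its Hamming neighborhood of radius $r$ has probability at least $1-\exp(-2(r-r_0)^2/M)$.

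Apply this to $(V_1,\dots,V_M)$, with $r=n^{2/3}$ and $p=\eta/4$. When a good message is sent, with probability $1-o(1)$ it is on the list of some heap obtained from $\V$ by deleting at most $rv$ fragments and inserting at most $rv$ fragments. There are $2^{O(v\log n)}$ possible fragments in $\Delta$, so there are $2^{O(rv^2\log n)}=2^{o(n)}$ such heaps. The union of their lists still has $2^{o(n)}$ entries.

Let $X$ be the codeword of a uniformly chosen good message. Fano's inequality for lists gives $I(X;\V)\ge nR-o(n)$. On the other hand, Proposition~\ref{prop:mi} and \eqref{eq:g} give $I(X;\V)\le n(R-\epsilon/2)+o(n)$. This contradiction completes the proof of Theorem~\ref{thm:main}.

\section{The Jigsaw Channel with Efficient Decoding}

The decoder of Section~\ref{sec:ach} searches over all codewords. We now show that, when the pieces are roughly round and the dependence has the range of a piece, it is enough to search over patches with a bounded number of pieces.

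\begin{theorem}\label{thm:poly}
Let $\Omega=[m]^d$, and let $T$ consist of the pieces inside $\Omega$ of a random tearing of $\Z^d$. Suppose that, for some integer $D=\Theta((\log n)^{1/d})$, this tearing is $D$-dependent and its law is invariant under translations by $D\Z^d$. Suppose also that every piece has diameter at most $D$, has $\Theta(\log n)$ cells, and has an outline of $O(\log n)$ bits. Then every rate below the capacity $C$ is achieved by codes whose encoder and decoder use a table of size $n^{O(1)}$ and $n^{O(1)}$ arithmetic operations. The exponents depend on the rate.
\end{theorem}

\subsection{Code Construction}

Fix $0<\epsilon<\min(C,1)/4$. Take as blocks cubes of side $LD$, separated by gaps of width $D$, where $L$ is a constant. The sets $T_j$ are i.i.d., so we drop the subscript from $\rho_j$ and $\A_j$ and put $\bar\psi=E[\psi_j]$. Each $T_j$ has at most $r$ pieces, for a constant $r$, and $v=\Theta(\log n)$.

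The pieces of $T_0$ cover $O(n/L)$ cells, and each is described by $O(\log n)$ bits, with constants that do not depend on $L$. Hence $I(X;\Y)\le I(X;\V)+O(n/L)$. By Fano's inequality and Proposition~\ref{prop:mi}, we can fix $L$ so that $M\bar\psi\ge n(C-\epsilon)$ for large $n$. In particular, $\bar\psi\ge(C-\epsilon)v$.

Divide the blocks into batches of $k$ blocks. Give each batch its own inner code of $2^b$ codewords, drawn i.i.d.\ from $P$, where $b=\lfloor k(\bar\psi-2\epsilon v)\rfloor$. Choose the constant $k$ so large that $2^b\ge n$ and, by Hoeffding's inequality,
\begin{align}\label{eq:poor}
\Pr\Big(\sum_{j=1}^k\psi_j<k(\bar\psi-\epsilon v/2)\Big)\le\epsilon .
\end{align}
The outer code is a Reed--Solomon code over the field with $2^b$ elements. It has one symbol for each batch and corrects errors in a fraction $2\epsilon$ of them. All other cells are filled arbitrarily. The overall rate is at least $(1-4\epsilon)(C-3\epsilon)-o(1)$.

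For a set $U$ of pieces in $\Delta$ with $\rho(U)>0$, a \emph{match} assigns to the pieces of $U$ distinct received fragments with the same outlines and, up to translation, the same supports. Let $N(U)$ now be the number of matches, and put $w(U)=\rho(U)/E[N(U)]$. For an inner codeword $x$ and a block $j$ of its batch, let
\[
Z_j(x)=\sum_Uw(U)\sum_{\text{matches of }U}2^{\imath_j(B;x)},
\]
where $B$ is the set of matched fragments, moved into the positions of $U$. The inner decoder looks for a unique $x$ whose product $\prod_jZ_j(x)$ over the batch is at least $2^{k(\bar\psi-\epsilon v)}$. The outer decoder then corrects the results.

There are $n^{O(1)}$ sets $U$, at most $n^r$ matches of each, and $n^{O(1)}$ inner codewords. The table holds the weights $w(U)$ and the inner codes. So the complexity is as claimed.

\subsection{Error Probability}

Let $\bar Z=\sum_Uw(U)N(U)$. Then $E[\bar Z]=\sum_U\rho(U)\le2^r$, so $\bar Z\le v$ with probability $1-o(1)$. Given $\Y$, the product for an unsent inner codeword has mean $\bar Z^k$. In a given batch, some unsent codeword therefore passes with probability at most $v^k2^{-k\epsilon v}+o(1)=o(1)$.

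For the transmitted codeword we need a lower bound on $w$. In a match, link two of the matched pieces of $T$ if they are within distance $D$. The connected components induce a partition of $U$, and distinct components occur independently. Each component lies in a translate, by a vector of $D\Z^d$, of a fixed cube $\Delta^*$ of side $(2r+2)D$. At most $n$ such translates meet the sheet. Let $\tilde\rho(B)$ be the expected number of matches of $B$ among the pieces inside $\Delta^*$. Then
\begin{align}\label{eq:EN}
E[N(U)]\le\sum_{\cP\vdash U}\ \prod_{B\in\cP}n\tilde\rho(B).
\end{align}

The cube $\Delta^*$ contains a bounded number of pieces. A set $B$ and a match of it are determined by the matched pieces and a position in $\Delta$ for each. Summing over the sets $B$ with $\rho(B)>0$, we get
\[
E\Big[\sum_{B\subseteq T_j}\frac{\tilde\rho(B)}{\rho(B)}\Big]=\sum_B\tilde\rho(B)=O(v^r).
\]
So with probability $1-o(1)$, all $B\subseteq T_j$ satisfy $\tilde\rho(B)\le v^{r+1}\rho(B)$. Since $n=O(Mv)$ and $\Lambda=M\rho$, inequality \eqref{eq:EN} then gives $\log w(U)\ge-\A(U)-O(\log v)$ for all $U\subseteq T_j$. Keep only the true match of a maximizer in \eqref{eq:psi}, and apply Chebyshev's inequality to its information density. We obtain $\log Z_j(X)\ge\psi_j-o(v)$ with probability $1-o(1)$.

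Hence, unless the event in \eqref{eq:poor} occurs for it, a batch is decoded correctly except on an event of probability $o(1)$. The events in \eqref{eq:poor} are independent across batches. By the law of large numbers and Markov's inequality, at most a fraction $2\epsilon$ of the batches fail, with probability $1-o(1)$. The outer code corrects them. Some fixed choice of the inner codes does at least as well as the average, and $\epsilon$ is arbitrary. This proves Theorem~\ref{thm:poly}.

\section{Conclusion}

For every local tearing, in any dimension, the capacity of the jigsaw channel is coverage minus an alignment cost that is set by the easiest way to forge a patch. Smooth shapes leave the one-dimensional formula unchanged. Rough edges lower the cost by the information they share, whether or not they suffice to assemble the puzzle.

Three problems remain. The first is the capacity of tearings that are not local, where Proposition~\ref{prop:nonlocal} shows that structured pilots can be necessary. The second is the regime of bounded pieces with rich outlines, where our error term $K\log v$ is no longer negligible. The third is to replace the random tables and the rate-dependent exponent in Theorem~\ref{thm:poly} by an explicit code of practical complexity.

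\appendices

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

Let $\ell=D\lceil\log^2n\rceil$. In each direction $i$ with $m_i>\ell^2$, divide $[m_i]$ into intervals of length $\ell$, separated by gaps of length $D$, with a remainder shorter than $\ell+D$. In the other directions, keep $[m_i]$ whole. The blocks are the products of these intervals. For large $n$ at least one direction is divided, so $\ell\le v\le\ell^{2d}$ and (i) holds.

A piece of diameter at most $D$ cannot meet two blocks. If it is not inside a block, it lies within distance $D$ of a cell outside all blocks. The cells within that distance make up a fraction $O(D/\ell)=O(1/\log^2n)$ of the sheet. Hence $E[\F(T_0)]=O(n/\log^2n)$. The set $T_0$, with its outlines, has a prefix-free description of $O((1+\F(T_0))\log n)$ bits. So $H(T_0)=O(n/\log n)$. Finally, $D$-dependence given $G$ implies (iii). \qed

\section{Proofs of Lemmas~\ref{lem:lower}, \ref{lem:upper} and \ref{lem:loss}}\label{app:lemmas}

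\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Condition on $X=x$. The $V_j$ are independent, so
\[
H(\V)\ge I(V_1,\dots,V_M;\V)\ge\sum_jI(V_j;\V).
\]
For a set $V$ of fragments, let $\pi(V)=\Pr(V\subseteq\V)$. The function $\mathbf 1_{\{V\subseteq\V\}}/\pi(V)$ has mean $1$ when $V$ is a copy of $V_j$ independent of $\V$. Since $V_j\subseteq\V$ always, the variational formula for divergence gives $I(V_j;\V)\ge E[\log(1/\pi(V_j))]$.

If $V\subseteq\V$, there is a partition $\cP\vdash V$ whose groups occur in distinct blocks. Fix $\cP$ and ignore the groups with $\Lambda^x(B)\ge1$. By the union bound and independence, the remaining groups occur in distinct blocks with probability at most $\prod_{B\in\cP}\min\{1,\Lambda^x(B)\}$. Summing over $\cP$ gives $\pi(V)\le v^{|V|}2^{-c_{\Lambda^x}(V)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
For each of the finitely many sets $B$, let $\theta_B=\frac12v^{-|B|}\min\{1,\lambda(B)\}$. Then $\theta_B\le\frac12$ and $\sum_B\theta_B\le2M$. Draw independent integers $n_B\ge0$ with $\Pr(n_B=k)=(1-\theta_B)\theta_B^k$. Let $\nu_\lambda$ be the law of the multiset union of $n_B$ copies of each $B$.

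Choose a partition attaining $c_\lambda(V_j)$ for each $j$, and let $B_1,B_2,\dots$ be all the resulting groups, with repetitions. This is one way to generate $\V$. Since $1-\theta\ge4^{-\theta}$ on $[0,\frac12]$,
\[
\nu_\lambda(\V)\ge\prod_B(1-\theta_B)\prod_i\theta_{B_i}\ge2^{-4M}(2v)^{-K}\,2^{-\sum_jc_\lambda(V_j)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Condition on $X=x$ and let $k_j=|V_j|$. For $0\le k\le v$ and $\chi\ge0$, the inequality $1+\chi\le v^2(1+\chi/v^2)$ gives
\begin{align}\label{eq:elem}
k\log(1+\chi)\le2k\log v+(\chi/v)\log e .
\end{align}

Fix $B$. In the following sums, omit the blocks with $\rho_j^x(B)=0$. The set $J\cup\{j\}$ has the law of $J$ given $j\in J$, so
\[
\sum_jE\bigg[\frac{\rho_j^x(B)}{\Lambda^x_{J\cup\{j\}}(B)}\bigg]
=v\,E\bigg[\sum_{j\in J}\frac{\rho_j^x(B)}{\Lambda_J^x(B)}\bigg]\le v .
\]
Let $\chi_j=\sum_{\emptyset\ne B\subseteq V_j}v^{-|B|}\kappa_j(B)$. Since $J$ is independent of $V_j$, the last display and \eqref{eq:mass2} give
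\[
\sum_jE[\chi_j]\le v\sum_Bv^{-|B|}\Lambda^x(B)\le2vM .
\]
Every group $B\subseteq V_j$ has $\kappa_j(B)\le v^{|B|}\chi_j$, and a partition of $V_j$ has at most $k_j$ groups. So $L_j\le k_j\log(2v)+k_j\log(1+\chi_j)$. By \eqref{eq:elem}, $\sum_jE[L_j]\le4E[K]\log v+3M$.

For the second quantity, let
\[
\zeta_j=\sum_{U\subseteq T_j}\ \sum_{\cP\vdash U}v^{-|U|}\,\frac{\prod_{B\in\cP}\rho_j(B)}{\rho_j(U)} .
\]
Then $L_j'\le k_j\log v+\log\zeta_j$. Taking the expectation cancels the denominator. A partition determines the set that it partitions, so by \eqref{eq:mass},
\[
E[\zeta_j]\le\prod_{B\ne\emptyset}\big(1+v^{-|B|}\rho_j(B)\big)\le e^2 .
\]
Jensen's inequality now gives $\sum_jE[L_j']\le E[K]\log v+3M$.
\end{proof}

\section{Proof of Corollary~\ref{cor:crack}}\label{app:crack}

The family $\Gamma$ is determined by its set of boundary bonds and the set of first cells of its members. Both are subsets, of expected size $o(n)$, of fixed sets of size $O(n)$. Hence $H(\Gamma)=o(n)$. Given $\Gamma$, the tearing is $1$-dependent. By Lemma~\ref{lem:local} it is local with $G=\Gamma$, and no bond joins two blocks. Let $\Gamma_j$ be the family of supports of $T_j$. It suffices to prove that $E|\Psi-\Phi(\Gamma)|=o(n)$.

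Splitting a group along the blocks increases $|\cP|$ and leaves $\cut(\cP)$ unchanged. So $\Phi$ is additive over blocks. Adding a piece $S$ to the family cannot decrease $\Phi$. It increases $\Phi$ by at most $(C_W+2d\tau)|S|$, because $S$ can be made a group by itself. Hence
\[
E\Big|\Phi(\Gamma)-\sum_j\Phi(\Gamma_j)\Big|\le(C_W+2d\tau)E[\F(T_0)]=o(n).
\]

For a bond $b$, let $\imath_b$ be the information density between its two marks. For a set $B$ of pieces, let $m(B)$ be the number of blocks $i$ such that $\Gamma_i$ contains all the supports of $B$. Then $\Lambda(B)$ is $m(B)$ times the probability of the marks on $B$. For $U\subseteq T_j$, this gives
\[
\A_j(U)=\max_{\cP\vdash U}\Big\{\sum_{B\in\cP}\log m(B)-\sum_{b\text{ cut by }\cP}\imath_b\Big\}.
\]
Since $E|\imath_b-\tau|=O(\sqrt t)$, replacing every $\imath_b$ by $\tau$ changes $\Psi$ by $O(\sqrt t\,E[\partial\Gamma])=o(n)$ in expectation. It remains to replace $m(B)$ by $n$.

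Fix $\epsilon\in(0,1)$. For connected $S\subseteq\Delta$, put $q(S)=v^{-1}\epsilon^{\partial S}(1-\epsilon)^{|S|}$. If each bond is deleted independently with probability $\epsilon$, the component of a uniformly chosen cell of $\Delta$ equals $S$ with probability at least $q(S)$. So $\sum_Sq(S)\le1$. For a family $B$ of supports put $q(B)=\prod_{S\in B}q(S)$, so that $\sum_Bq(B)\le e$. Let
\[
\chi_j=\sum_{\emptyset\ne B\subseteq\Gamma_j}\frac{n\,q(B)}{m(B)} .
\]
Each $B$ appears in $m(B)$ of these sums, so $\sum_j\chi_j\le en$. Also $n/m(B)\le\chi_j/q(B)$ for nonempty $B\subseteq\Gamma_j$. For every partition $\cP$ of every subset of $\Gamma_j$, we therefore have
\[
0\le\sum_{B\in\cP}\log\frac n{m(B)}\le\sum_{S\in\Gamma_j}\log\frac1{q(S)}+|\Gamma_j|\log(1+\chi_j).
\]
By \eqref{eq:elem}, the right side summed over $j$ is at most
\[
3K\log v+\partial\Gamma\log\frac1\epsilon+n\log\frac1{1-\epsilon}+\frac{4n}v .
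\]
Its expectation is $n\log\frac1{1-\epsilon}+o(n)$. Letting $\epsilon\to0$ completes the proof. \qed

\section{Derivation of Table~\ref{tab:cap}}\label{app:table}

\emph{Tiles.} The hypotheses of Corollary~\ref{cor:crack} hold, since $\partial\Gamma=O(n/\ell)$ and we may assume $t=O(\ell)$. Identify the tiles with sites of $\Z^d$, let $a=C_W/\alpha$, and put
\[
\phi=\max_U\min_{\cP\vdash U}\big\{a|U|-|\cP|+s\cut(\cP)\big\}.
\]
Here $U$ ranges over sets of surviving sites, and $\cut$ counts lattice edges. There are $(\alpha+o(1))n/\log n$ tiles, and $\Phi=\phi\log n+o(n)$.

Deleting a lattice edge lowers $\phi$ by an amount in $[0,s]$, and $\phi$ is additive over connected components. Divide the lattice into cubes of $k^d$ sites, and let $\phi_k$ be the value for one cube. By the law of large numbers, $\phi$ per tile is asymptotically between $E[\phi_k]/k^d$ and $E[\phi_k]/k^d+O(1/k)$. So it converges in probability, and
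\begin{align}\label{eq:tilelim}
C=\alpha\lim_{k\to\infty}E[\phi_k]/k^d=\alpha\sup_kE[\phi_k]/k^d .
\end{align}

A nonempty set $B$ of sites spans $e(B)\le d(|B|-1)$ edges. To see this, assign each edge to its lower endpoint and note that the lexicographically last site gets none. If $ds\le1$, splitting a group into singletons therefore cannot increase the objective, and
\begin{align}\label{eq:single}
\phi=\max_U\big\{(a-1)|U|+s\,e(U)\big\}.
\end{align}
For $\delta=0$ this is $(a-1+ds)^+$ per tile in the limit, since $e(U)\le d|U|$, with asymptotic equality for the full cube. Also, $\phi$ is nondecreasing in $s$ and is at most $a$ per tile. So the limit is $a$ for all $s\ge1/d$, which gives the first row. If $a\ge1$, the maximum in \eqref{eq:single} is attained by the set of all surviving sites. That set has $1-\delta$ sites and $d(1-\delta)^2$ edges per tile, which gives the second row.

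Now let $s\ge1$, and suppose that $U$ has $c$ connected components. Every partition $\cP\vdash U$ cuts at least $|\cP|-c$ edges, so the partition into components is a minimizer. Then $\phi$ is the sum of $(a|\mathcal C|-1)^+$ over the clusters $\mathcal C$ of surviving sites. Equivalently, it is the sum of $(a-1/|\mathcal C|)^+$ over the surviving sites, with $\mathcal C$ the cluster of the site. Letting $k\to\infty$ in \eqref{eq:tilelim} gives the third row.

Losses cannot increase $\phi$, and for $\delta<1$ a cube of $k^d$ sites survives entirely with positive probability. By \eqref{eq:tilelim}, the capacity is positive exactly when it is positive for $\delta=0$.

\emph{Geometric strip.} Corollary~\ref{cor:crack} applies with $D=\lceil\log^3n\rceil$, and $K=(\alpha n+o_P(n))/\log n$. For $s<1$, singletons are again optimal. Couple the geometric lengths with exponential variables. Up to $o_P(n)$, we get $\Phi=f_K\log n$, where
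\[
f_i=\max_{U\subseteq[i]}\Big\{\sum_{l\in U}(Y_l-1)+s\,e(U)\Big\}
\]
and the $Y_l$ are i.i.d.\ exponential with rate $\mu$. Let $f_i+s-u_i$ be the same maximum with a bonus of $s$ added when $i\in U$, so that $0\le u_i\le s$. Put $y_{i+1}=u_i+\theta-Y_{i+1}$. Considering whether $i+1\in U$, we find
\[
f_{i+1}=f_i+(-y_{i+1})^+,\qquad u_{i+1}=\min\{s,\,y_{i+1}^+\}.
\]
The chain $u_i$ returns to $0$ with probability at least $e^{-\mu}$ at each step. So it has a unique stationary law, and $f_i/i$ converges almost surely to the stationary mean of $(-y)^+$.

Let $F$ be the stationary distribution function of $y$. By memorylessness, $E[(-y)^+]=F(0)/\mu$. Differentiating $F(x)=E[\min\{1,e^{-\mu(u+\theta-x)}\}]$ gives $F'(x)=\mu(F(x)-\Pr(u\le x-\theta))$ almost everywhere. For $0\le x<1$, the last probability equals $F(x-\theta)$ if $x\ge\theta$, and equals $0$ otherwise. This delay equation determines $F$ on $[0,1]$ from $F(0)$, and the function \eqref{eq:erlang} solves it with $\mathcal W(0)=1$. Since $u+\theta\le1$, we have $F(1)=1$, so $F(0)=1/\mathcal W(1)$. The capacity is $\alpha F(0)/\mu=C_W/\mathcal W(1)$. For $s\le1/2$, only the terms $k=0$ and $k=1$ of \eqref{eq:erlang} contribute.

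\emph{Ragged shredder.} Use the blocks of Appendix~\ref{app:local} with $D=\omega h$ and constant $G$. The sets $T_j$ are then i.i.d., and $\log M=(1-o(1))\log n$. A piece determines the offsets of its two blades in all $h$ rows. If $B\subseteq T_j$ contains $e(B)$ pairs of pieces that share a blade, then $\rho(B)=k^{-h(2|B|-e(B))}$. Hence
\[
\A_j(U)=\max_{\cP\vdash U}\big\{|\cP|\log M-h(\log k)\cut(\cP)\big\},
\]
where $\cut$ counts the blades shared by different groups. The area of a piece differs from $\omega h$ by $O(\sqrt h)$ in expectation. Up to $o_P(n)$, the value $\Psi$ is therefore that of the tile problem in each band, with $d=1$, $\delta=0$ and $s=(\log k)/(\omega\alpha)$. The first row of the table gives the last. \qed

\section{Proof of Proposition~\ref{prop:nonlocal}}\label{app:nonlocal}

Let $N=16^h$ and $n=5hN$. Cut a strip at fixed positions into $N$ long pieces of length $3h$ and $N$ short pieces of length $2h$. Divide them into $4^h$ fixed classes, each with $4^h$ pieces of each kind. Within each class, match the long pieces to the short ones uniformly at random, and call the whole matching $\sigma$. Label the $N$ pairs by a uniformly random bijection onto $[N]$, and let the outline of a piece be the label of its pair. The output is equivalent to the multiset $\mathcal M$ of the $N$ pairs of strings, listed in random order.

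Write the number of the class on each short piece. On each long piece, write its position within the class and $h$ data bits. The decoder can then place every long piece, so the rate $1/5$ is achieved without error.

Now let $X$ be uniform. Since $\mathcal M$ is a function of $(X,\sigma)$,
\[
I(X;\Y)=H(\mathcal M)-H(\sigma)+H(\sigma\mid\mathcal M,X).
\]
Counting multisets gives $H(\mathcal M)\le\log\binom{2^{5h}+N}{N}\le hN+O(N)$. Also $H(\sigma)=4^h\log(4^h!)\ge2hN-O(N)$.

There are $2^{6h}$ ways to choose a long piece and a short piece from a common class. For a given matched pair, the expected number of these choices that show the same two strings is at most $2^h+3$. Indeed, the choices sharing neither piece with the pair contribute at most $2^{6h}2^{-5h}$, and each of the other three cases contributes at most $1$. Given $X$ and $\mathcal M$, the matching is determined by naming one such choice for each element of $\mathcal M$. By Jensen's inequality, $H(\sigma\mid\mathcal M,X)\le N\log(2^h+3)$. Therefore $I(X;\Y)=O(N)=o(n)$. \qed

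\end{document}
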